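\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\fF}{f_{F;K_{i_1},\dots,K_{i_t}}}

\title{Sharp Exponents for Erd\H{o}s--Rogers Functions of Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{F;K_r}(n)$ be the largest $m$ such that every $K_r$-free graph on $n$ vertices has $m$ vertices spanning no copy of $F$. We prove that
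$f_{F;K_r}(n)\le n^{1/\lceil\log_s r\rceil+o(1)}$ for every graph $F$ with clique number $s$, where $2\le s<r$, and that large blow-ups of $F$ attain this exponent in the limit. Even for bipartite $F$, the limit was previously known for general $r$ only up to a constant factor. The construction works with any number of colors. It strengthens the upper bound of Liu, Luo and Ouyang on multicolor Erd\H{o}s--Rogers functions, and it gives the limiting exponent for triangle-free graphs of large minimum degree against any list of forbidden cliques.
\end{abstract}

\section{Introduction}\label{sec:int}

Off-diagonal Ramsey numbers describe how large an independent set must be in a $K_r$-free graph. In 1962, Erd\H{o}s and Rogers~\cite{ER62} asked what can be gained by settling for a $K_s$-free set instead. More generally, let $\alpha_F(G)$ be the largest size of a vertex set of $G$ spanning no (not necessarily induced) copy of a graph $F$, and put
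\[
f_{F;H}(n)\coloneqq\min\bigl\{\alpha_F(G)\colon G\text{ is an $H$-free graph on $n$ vertices}\bigr\}.
\]
The main problem is to find the exponent of $n$ in this function.

For $F=K_s$ and $H=K_r$, the exponent is $1/(r-1)$ when $s=2$, by a theorem of Brada\v{c}~\cite{Bra26}, and it is $1/2$ when $r=s+1$~\cite{DRR14,MSV26}. The remaining cases are open; see~\cite{Sud05,JS25,BJS26}. In particular, Brada\v{c}, Janzer and Sarkar~\cite{BJS26} proved the upper bound $n^{s/(2r-s)+o(1)}$. This applies to every $F$ on $s$ vertices, but gives nothing once $F$ has $r$ or more vertices.

The study of general $F$ was begun by Balogh, Chen and Luo~\cite{BCL25} and by Mubayi and Verstra\"ete~\cite{MV24}. The latter showed that $f_{F;K_3}(n)=n^{1/2+o(1)}$ for every triangle-free $F$ with an edge. Gishboliner, Janzer and Sudakov~\cite{GJS25} found that dense graphs $F$ behave very differently from small cliques. They proved that there are absolute constants $c,C>0$ such that, for $r\ge4$ and every bipartite $F$ of sufficiently large minimum degree,
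\begin{equation}\label{eq:GJS}
\Omega\bigl(n^{c/\log r}\bigr)\le f_{F;K_r}(n)\le O\bigl(n^{C/\log r}\bigr).
\end{equation}
They also showed that the supremum of the exponents over all $K_{r-1}$-free graphs $F$ is $1/2$.

Our first result determines this supremum for every $r$ and every prescribed clique number of $F$. Write $F(T)$ for the blow-up of $F$ in which each vertex is replaced by an independent set of size $T$. Blowing up does not change the clique number.

\begin{theorem}\label{thm:one}
Let $F$ be a graph with clique number $s\ge2$, let $r>s$, and put $d=\lceil\log_s r\rceil$. Then
\[
f_{F;K_r}(n)\le n^{1/d+o(1)}.
\]
Conversely, for every $\eps>0$ there is $T$ such that $f_{F(T);K_r}(n)\ge n^{1/d-\eps}$ for all large $n$. Both statements remain true if $K_r$ is replaced by any graph whose clique number and chromatic number are both $r$.
\end{theorem}

For example, there are $K_5$-free graphs in which every $n^{1/3+o(1)}$ vertices contain a given triangle-free graph. The exponent $1/3$ cannot be lowered for all such graphs, even if we only forbid $K_8$. For $F=K_3(T)$ and $T\to\infty$, the exponent tends to $1/2$ when $4\le r\le9$, to $1/3$ when $10\le r\le27$, and so on.

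We prove the upper bound in the multicolor setting introduced by Liu, Luo and Ouyang~\cite{LLO25}. Let $\bi=(i_1,\dots,i_t)$, where each $i_c\ge3$. Call a $t$-edge-coloring \emph{$\bi$-free} if it has no $K_{i_c}$ in color $c$, for every $c$.

\begin{definition*}
The function $\fF(n)$ is the minimum of $\alpha_F(G)$ over all $n$-vertex graphs $G$ that have an $\bi$-free coloring.
\end{definition*}

For $F=K_s$ this is the function $f_{\alpha_s;K_{i_1},\dots,K_{i_t}}$ of~\cite{LLO25}, and for $F=K_2$ it is the inverse of the Ramsey number studied by Alon and R\"odl~\cite{AR05}. Let $r_\ell(b)$ be the $\ell$-color Ramsey number of $K_b$. It is shown in~\cite{LLO25} that, if all $i_c$ equal $b$ and $\ell$ is least with $r_\ell(b)>s$, then
\begin{equation}\label{eq:LLO}
f_{K_s;K_b,\dots,K_b}(n)\le n^{1/(\lfloor t/\ell\rfloor+1)+o(1)}.
\end{equation}
The construction there overlays $\lfloor t/\ell\rfloor$ graphs, each with its own set of colors. Ours can use the same colors repeatedly, and each reuse only multiplies their clique numbers.

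For a coloring $\chi\colon E(F)\to[t]$, let $\omega_c(\chi)$ be the largest size of a clique in color $c$, where a single vertex counts as a clique. Let $h(F;\bi)$ be the largest $h\ge0$ for which there are colorings $\chi_1,\dots,\chi_h$ of $F$ with
\begin{equation}\label{eq:depth}
\omega_c(\chi_1)\cdots\omega_c(\chi_h)<i_c\qquad\text{for every }c\in[t].
\end{equation}
Colorings lift to blow-ups and restrict to subgraphs, so $h(F(T);\bi)=h(F;\bi)$.

\begin{theorem}\label{thm:upper}
For every graph $F$ with at least one edge and every $\bi$,
\[
\fF(n)\le n^{1/(h(F;\bi)+1)+o(1)}.
\]
\end{theorem}

Suppose that $a\ge2$, $a^j<b$ and $r_\ell(a+1)>s$. Using each group of $\ell$ colors $j$ times gives $h(K_s;b,\dots,b)\ge j\lfloor t/\ell\rfloor$. The choice $a=b-1$, $j=1$ recovers~\eqref{eq:LLO}, and other choices can do better. For instance, $f_{K_5;K_5,K_5}(n)\le n^{1/3+o(1)}$, whereas~\eqref{eq:LLO} gives $n^{1/2+o(1)}$.

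Theorem~\ref{thm:upper} is also sharp in the following two multicolor cases. The first, with $t=1$, replaces both exponents in~\eqref{eq:GJS} by $1/\lceil\log_2r\rceil$, up to an arbitrarily small error. The second shows that, for $b=3$ and $s\le50$, the exponent in~\eqref{eq:LLO} is exactly the limiting exponent for blow-ups of $K_s$.

\begin{corollary}\label{cor:sharp}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item Put $d=1+\sum_{c=1}^t\lfloor\log_2(i_c-1)\rfloor$. There is $\delta=\delta(\bi,\eps)$ such that every triangle-free graph $F$ of minimum degree at least $\delta$ satisfies
\[
n^{1/d-\eps}\le\fF(n)\le n^{1/d+o(1)}.
\]
\item Let $2\le s\le50$, let $\ell$ be least with $r_\ell(3)>s$, and put $d=\lfloor t/\ell\rfloor+1$. With $t$ colors and every sufficiently large fixed $T$,
\[
n^{1/d-\eps}\le f_{K_s(T);K_3,\dots,K_3}(n)\le n^{1/d+o(1)}.
\]
\end{enumerate}
\end{corollary}

The lower bounds come from a recursive structure. In an edge-colored graph, an \emph{$F$-tower of height $0$} is a single vertex. An \emph{$F$-tower of height $j+1$} is a union of disjoint $F$-towers $A_v$ of height $j$, one for each $v\in V(F)$, such that for every edge $uv$ of $F$ all pairs between $A_u$ and $A_v$ are edges of a single color $\chi(uv)$. Let $h^*(F;\bi)$ be the greatest height of an $F$-tower in a graph with an $\bi$-free coloring. This is finite by Lemma~\ref{lem:height}.

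\begin{theorem}\label{thm:lower}
For every graph $F$ with at least one edge, every $\bi$ and every $\eps>0$, there is $T$ such that
\[
f_{F(T);K_{i_1},\dots,K_{i_t}}(n)\ge n^{1/(h^*(F;\bi)+1)-\eps}.
\]
\end{theorem}

The main new ingredient is the construction behind Theorem~\ref{thm:upper}. The lower bounds develop the approach of~\cite{GJS25}, in which the forbidden clique is repeatedly halved. We claim no novelty for the lower bound when there is one color and $F$ is bipartite.

\medskip
\noindent\textbf{Notation and Organization.}
All parameters are fixed and $n$ is sufficiently large, unless stated otherwise. An event holds \emph{with high probability} if its probability is $1-o(1)$. Section~\ref{sec:block} describes the construction and bounds its cliques. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. The remaining results are proved in Section~\ref{sec:lower}, and Section~\ref{sec:con} discusses what is left open.

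\section{The Nested Block Construction}\label{sec:block}

Each vertex of our graph will carry a word of bounded length over an alphabet of size $q\approx n^{1/(h+1)}$. A \emph{block of level $j$} consists of the vertices whose words have prescribed letters in $j$ prescribed positions. In each block of level $j\le h$ we place a random blow-up of a graph made from copies of $F$, colored by $\chi_j$. Placing random blow-ups in blocks is a standard device in this area~\cite{DRR14,MV24,LLO25}.

Our blocks overlap heavily, so their union would contain huge cliques. We prevent this by keeping only the edges that pass a test against an auxiliary random graph on the letters. The test forces the blocks used by any clique to be nested. It is related in spirit to the rule of Hefty, Horn, King and Pfender~\cite{HHKP25}, who delete an edge according to the images of its ends in a smaller random graph.

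Fix a graph $F$ on $k\ge2$ vertices, an integer $h\ge1$, colorings $\chi_1,\dots,\chi_h$ satisfying~\eqref{eq:depth}, and $0<\eta<1$. Define the constants
\[
\gamma=\frac1{8k},\qquad D=\Bigl\lceil\frac{24(h+1)}{\eta}\Bigr\rceil,\qquad R=\Bigl\lceil\frac{200(h+1)}{\gamma\eta}\Bigr\rceil,
\]
and note that $R\ge2(h+D)$. Put
\[
q=\lceil n^{1/(h+1)}\rceil,\qquad \beta=\lfloor q^{\eta/8}\rfloor,
\]
and let $L$ be a prime between $\log^2q$ and $2\log^2q$.

The first lemma is the classical argument of Erd\H{o}s and Hajnal~\cite{EH66}.

\begin{lemma}\label{lem:gadget}
There is a $k$-uniform hypergraph $\mathcal B$ on $[\beta]$, with no Berge cycle of length $2$ or $3$, in which every set of at least $\beta^{1-\gamma}$ vertices contains an edge.
\end{lemma}

\begin{proof}
On $2\beta$ vertices, include each $k$-set independently with probability $\beta^{5/4-k}$. For $j\in\{2,3\}$, the expected number of $j$-cycles is $O(\beta^{j(k-1)}\beta^{j(5/4-k)})=O(\beta^{3/4})$. A set of size $y=\lceil\beta^{1-\gamma}\rceil$ contains no edge with probability at most
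\[
\exp\Bigl(-\beta^{5/4-k}\binom yk\Bigr)\le\exp\bigl(-\Omega(y\beta^{1/8})\bigr),
\]
and there are at most $(2\beta)^y$ such sets. So with high probability every $y$-set contains an edge and there are at most $\beta$ short cycles. Delete a vertex from each short cycle and keep $\beta$ of the remaining vertices.
\end{proof}

Place a copy of $F$ on each edge of $\mathcal B$, and let $B$ be the resulting graph. The copies are edge-disjoint, so each $\chi_j$ gives a coloring of $B$. Every triangle of $B$, and hence every clique with an edge, lies in a single copy. Thus the largest clique of color $c$ in $B$ under $\chi_j$ has size $\omega_c(\chi_j)$.

Next, let $\Sigma$ be an $R$-partite graph with parts $\{p\}\times[q]$ for $p\in[R]$. We call elements of $[q]^R$ \emph{words}, and for words $x,y$ we write
\[
S(x,y)=\{p\in[R]\colon x_p=y_p\}.
\]
A word $x$ is \emph{admissible} if the points $(p,x_p)$, $p\in[R]$, form a clique in $\Sigma$. Two words $x,y$ are \emph{separated} if $\Sigma$ has no edge between $(p,x_p)$ and $(p',y_{p'})$ with $p,p'\notin S(x,y)$.

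\begin{lemma}\label{lem:sigma}
We can choose $\Sigma$ so that the following hold.
\begin{enumerate}[(i)]
\item At least $2^{-R^2}q^R$ words are admissible.
\item Let $X_1,\dots,X_k$ be disjoint sets of $L$ words each. Suppose that $S(x,y)$ is the same set for all distinct $x,y\in X_1\cup\dots\cup X_k$. Then we can pick one word from each $X_i$ so that the picked words are pairwise separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Include each possible edge of $\Sigma$ independently with probability $1/2$. The proportion of admissible words lies in $[0,1]$ and has mean $2^{-\binom R2}$. It is therefore at least half its mean with probability at least $2^{-\binom R2-1}$. So (i) holds with probability bounded away from zero, and it suffices to prove that (ii) holds with high probability.

Fix $X_1,\dots,X_k$, and let $S$ be the common value of $S(x,y)$. Identify each $X_i$ with $\mathbb Z_L$. For $(a,b)\in\mathbb Z_L^2$, consider the transversal that takes the element $a+ib$ from $X_i$. As $L$ is a prime larger than $k$, two of these $L^2$ transversals share at most one word.

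A point $(p,a)$ with $p\notin S$ is used by at most one word of $X_1\cup\dots\cup X_k$. Hence different pairs of words are tested on disjoint sets of potential edges of $\Sigma$. It follows that the $L^2$ transversals are pairwise separated independently of one another, each with probability at least $2^{-k^2R^2}$. The probability that all of them fail is at most $\exp(-2^{-k^2R^2}L^2)$. There are at most $q^{RkL}$ choices for $X_1,\dots,X_k$, and $L\ge\log^2q$, so the union bound finishes the proof.
\end{proof}

Fix such a graph $\Sigma$. We now define a random colored graph $G$ on $[n]$. Make the following choices, all independently.
\begin{itemize}
\item Give each vertex $v$ a uniformly random admissible word $x(v)$.
\item For each vertex $v$ and each $S\subseteq[R]$ with $1\le|S|\le h$, choose a uniformly random \emph{label} $\lambda_S(v)\in[\beta]$.
\end{itemize}
Write $S(u,v)$ for $S(x(u),x(v))$. Distinct vertices $u,v$ with $S(u,v)=S$ are adjacent in $G$ if
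\[
1\le|S|\le h,\qquad x(u)\text{ and }x(v)\text{ are separated},\qquad \lambda_S(u)\lambda_S(v)\in E(B).
\]
The edge $uv$ then receives the color of $\lambda_S(u)\lambda_S(v)$ under $\chi_{|S|}$.

The purpose of separation is the following ultrametric property.

\begin{lemma}\label{lem:triangle}
If $uv$ is an edge of $G$ and $z$ is any other vertex, then $S(u,z)\subseteq S(u,v)$ or $S(v,z)\subseteq S(u,v)$.
\end{lemma}

\begin{proof}
Otherwise there are $p\in S(u,z)\setminus S(u,v)$ and $p'\in S(v,z)\setminus S(u,v)$. If $p=p'$, then $x_p(u)=x_p(z)=x_p(v)$, contrary to $p\notin S(u,v)$. So $p\ne p'$. Since $x(z)$ is admissible, the points $(p,x_p(u))=(p,x_p(z))$ and $(p',x_{p'}(v))=(p',x_{p'}(z))$ are adjacent in $\Sigma$. But $x(u)$ and $x(v)$ are separated, a contradiction.
\end{proof}

\begin{lemma}\label{lem:clique}
For every outcome of the random choices, the coloring of $G$ is $\bi$-free.
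\end{lemma}

\begin{proof}
Fix a color $c$. We prove the following by downward induction on $j\in[h+1]$: if $Q$ is a clique of color $c$ in which $|S(u,v)|\ge j$ for all distinct $u,v\in Q$, then
\[
|Q|\le\prod_{l=j}^h\omega_c(\chi_l).
\]
The case $j=1$, together with~\eqref{eq:depth}, is the lemma. For $j=h+1$ the clique has no edge, so $|Q|\le1$.

Let $j\le h$. By induction, we may assume that some $u,v\in Q$ have $S\coloneqq S(u,v)$ of size exactly $j$. For any other $z\in Q$, Lemma~\ref{lem:triangle} shows that one of $S(u,z)$ and $S(v,z)$ is contained in $S$. That set has size at least $j$, so it equals $S$. Hence all words of $Q$ agree on $S$.

Call two vertices of $Q$ equivalent if they are equal or their words agree on a set strictly larger than $S$. This relation is transitive by Lemma~\ref{lem:triangle}. Choose one vertex from each equivalence class. Any two of the chosen words agree exactly on $S$, so their labels $\lambda_S$ form a clique of color $c$ in $B$ under $\chi_j$. There are therefore at most $\omega_c(\chi_j)$ classes. The induction hypothesis for $j+1$ applies to each class, and the claim follows.
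\end{proof}

\section{Upper Bounds for Multicolor Erd\H{o}s--Rogers Functions}\label{sec:upper}

We keep the notation of Section~\ref{sec:block} and show that every large set of vertices contains a copy of $F$. By Lemma~\ref{lem:sigma}(i), every set $\mathcal X$ of words satisfies
\begin{equation}\label{eq:compare}
\mathbb P\bigl(x(v)\in\mathcal X\bigr)\le2^{R^2}|\mathcal X|/q^R.
\end{equation}

We first pass to a subset on which every position is either constant or takes many values. Put $w=\lceil q^{1+\eta/2}\rceil$. Let $W\subseteq[n]$ have size $w$, and let $S\subseteq[R]$ have size at most $h-1$. The pair $(W,S)$ is \emph{spread} if the words of $W$ all agree on $S$, and in each position outside $S$ each letter is used by at most $q^{1-\eta/3}$ vertices of $W$.

\begin{lemma}\label{lem:spread}
With high probability, for every set $U$ of at least $q^{1+(h+1)\eta}$ vertices there is a spread pair $(W,S)$ with $W\subseteq U$.
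\end{lemma}

\begin{proof}
Put $m_j=q^{1+(h+1-j)\eta}$ for $0\le j\le h$. Fix $h$ positions and a letter in each. By~\eqref{eq:compare} and $n\le q^{h+1}$, the probability that at least $y=\lceil m_h\rceil$ vertices have these letters is at most
\[
\binom ny\bigl(2^{R^2}q^{-h}\bigr)^y\le\bigl(e2^{R^2}q^{-\eta}\bigr)^y.
\]
There are only $O(q^h)$ choices, so with high probability no $m_h$ vertices agree in $h$ positions. Assume that this holds.

Given $U$, take the largest $j\le h$ for which some $U'\subseteq U$ with $|U'|\ge m_j$ agrees on a set $S$ of $j$ positions. The value $j=0$ qualifies and the value $j=h$ does not, so $0\le j\le h-1$. By maximality, in each position outside $S$ each letter is used by fewer than $m_{j+1}\le q^{-\eta}|U'|$ vertices of $U'$.

Let $W$ be a random $w$-subset of $U'$. A given letter is used in a given position outside $S$ at least $y'=\lceil q^{1-\eta/3}\rceil$ times with probability at most
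\[
\binom w{y'}q^{-\eta y'}\le\bigl(2eq^{-\eta/6}\bigr)^{y'}.
\]
There are at most $Rq$ pairs of a position and a letter, so some choice of $W$ makes $(W,S)$ spread.
\end{proof}

Next we show that, in a spread pair, few vertices repeat many pairs of letters. Given $(W,S)$ and $v\in W$, call a position $p\notin S$ \emph{spoiled at $v$} if there are $u\in W$ with $u<v$ and $p'\notin S\cup\{p\}$ such that $p,p'\in S(u,v)$. Call $v$ \emph{bad} if more than $D$ positions are spoiled at $v$.

\begin{lemma}\label{lem:bad}
With high probability, every spread pair $(W,S)$ has at most $w/2$ bad vertices.
\end{lemma}

\begin{proof}
Fix $W$ and $S$, and reveal the words of $W$ in increasing order of the vertices. Consider $v\in W$. Suppose that the earlier words use each letter at most $q^{1-\eta/3}$ times in each position outside $S$; if they do not, the pair is not spread.

Join two positions outside $S$ if some earlier word agrees with $x(v)$ in both. The spoiled positions are the non-isolated vertices of this graph. Split them into a maximal independent set and its complement, and let $E$ be the larger part. Every element of $E$ has a neighbor outside $E$. So if $v$ is bad, there are a set $E$ of at least $D/2$ positions and a map $\varphi\colon E\to[R]\setminus(S\cup E)$ such that each $p\in E$ is joined to $\varphi(p)$.

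Fix $E$ and $\varphi$, and first let $x(v)$ be uniform on all of $[q]^R$. Condition on its letters outside $E$. For $p\in E$, at most $q^{1-\eta/3}$ earlier words agree with $x(v)$ in position $\varphi(p)$, and $x_p(v)$ must be the $p$-th letter of one of them. This happens for all $p\in E$ with probability at most $q^{-\eta D/6}$. By~\eqref{eq:compare}, the true conditional probability that $v$ is bad is at most
\[
2^{R^2}(R+1)^Rq^{-\eta D/6}=O\bigl(q^{-4(h+1)}\bigr)\le n^{-3}.
\]
Hence $(W,S)$ is spread and has more than $w/2$ bad vertices with probability at most $2^wn^{-3w/2}$. Summing over the at most $2^Rn^w$ pairs $(W,S)$ gives $o(1)$.
\end{proof}

We have not yet used the labels. They supply the copies of $F$.

\begin{lemma}\label{lem:copy}
With high probability, $G[W]$ contains $F$ for every spread pair $(W,S)$.
\end{lemma}

\begin{proof}
Condition on words satisfying Lemma~\ref{lem:bad}, and fix a spread pair $(W,S)$. For $p\notin S$ and $a\in[q]$, define the \emph{group}
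\[
Y_{p,a}=\{v\in W\colon x_p(v)=a\text{ and $p$ is not spoiled at $v$}\}.
\]
Any two vertices $u<v$ of $Y_{p,a}$ satisfy $S(u,v)=S\cup\{p\}$, since a further agreement would spoil $p$ at $v$.

The sizes of the groups sum to at least $(w/2)(R-h-D)\ge wR/4$. Call a group \emph{big} if it has at least $q^{\eta/4}$ vertices. The other groups contribute at most $Rq^{1+\eta/4}=o(w)$ to the sum, so
\begin{equation}\label{eq:big}
\sum_{Y_{p,a}\text{ big}}|Y_{p,a}|\ge wR/5.
\end{equation}

Let $Y=Y_{p,a}$ be big, and put $S'=S\cup\{p\}$, so that $1\le|S'|\le h$. Call an element of $[\beta]$ \emph{popular} if it is the label $\lambda_{S'}(v)$ of at least $L$ vertices $v\in Y$. Suppose that some edge of $\mathcal B$ consists of popular labels. For each of its $k$ labels, take the words of $L$ vertices with that label. Lemma~\ref{lem:sigma}(ii) gives one vertex for each label such that their words are pairwise separated. By the definition of $G$, these vertices span a copy of $F$.

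So if $G[Y]$ is $F$-free, then fewer than $\beta^{1-\gamma}$ labels are popular, by Lemma~\ref{lem:gadget}. At most $\beta L\le|Y|/2$ vertices of $Y$ have an unpopular label. Thus some set of fewer than $\beta^{1-\gamma}$ labels is used by at least half of $Y$. This event has probability at most
\[
2^\beta\,2^{|Y|}\,\beta^{-\gamma|Y|/2}\le\bigl(4\beta^{-\gamma/2}\bigr)^{|Y|}\le q^{-\gamma\eta|Y|/20}.
\]

These events are independent for different groups. Indeed, groups with the same $p$ are disjoint, and groups with different $p$ use different label functions. By~\eqref{eq:big}, the probability that $G[W]$ is $F$-free is at most
\[
q^{-\gamma\eta wR/100}\le q^{-2(h+1)w}\le n^{-2w}.
\]
Again there are at most $2^Rn^w$ pairs $(W,S)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $h=h(F;\bi)$. The statement is trivial for $h=0$, so assume that $h\ge1$. Take an outcome of $G$ satisfying Lemmas~\ref{lem:spread} and~\ref{lem:copy}. Its coloring is $\bi$-free by Lemma~\ref{lem:clique}, and
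\[
\alpha_F(G)\le q^{1+(h+1)\eta}=O\bigl(n^{1/(h+1)+\eta}\bigr).
\]
Since $\eta>0$ was arbitrary, the theorem follows.
\end{proof}

\section{Recursive Lower Bounds}\label{sec:lower}

Suppose that every $m$ vertices of a colored graph contain a large blow-up of $F$. We show that each additional factor of $m$ in the number of vertices adds a level to a tower.

\begin{proposition}\label{pro:tower}
For every graph $F$, all integers $t,j\ge1$ and every $0<\eps\le1$, there is $T$ such that the following holds for large $m$. If a $t$-edge-colored graph has at least $m^{j+\eps}$ vertices, and every $m$ of them contain $F(T)$, then it contains an $F$-tower of height $j$.
\end{proposition}

For $K_2$-towers, a large minimum degree is enough.

\begin{proposition}\label{pro:degree}
For all integers $t,j\ge1$ and every $0<\eps\le1$, there is $\delta\ge1$ such that the following holds for every graph $F$ of minimum degree at least $\delta$ and all large $m$. If a $t$-edge-colored graph has at least $m^{j+\eps}$ vertices, and every $m$ of them contain $F$, then it contains a $K_2$-tower of height $j$.
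\end{proposition}

Both propositions are immediate for $j=1$, and we prove them by induction on $j$. The two steps from $j$ to $j+1$ have the same setup. Pass to an induced subgraph $G$ on $N=\lceil m^{j+1+\eps}\rceil\le m^{j+3}$ vertices. Call a vertex set \emph{small} if it has fewer than $N/m^{1+\eps/2}$ elements, and \emph{large} otherwise. A large set still has at least $m^{j+\eps/3}$ elements after a bounded number are removed. We take $T$, respectively $\delta$, big enough for the induction hypothesis with parameters $j$ and $\eps/3$. Then
\begin{equation}\label{eq:IH}
\text{every large set contains a tower of height $j$ avoiding any given $O(1)$ vertices.}
\end{equation}
Finally, put $C=\lceil2(j+4)/\eps\rceil$ and let $M$ be a uniformly random $m$-subset of $V(G)$.

\begin{lemma}\label{lem:sample}
Let $z\ge1$ be a fixed integer, and let $\mathcal W$ be a family of $O(N^z)$ vertex sets, each of size $O(N/m^{1+\eps/2})$. With high probability, every member of $\mathcal W$ has fewer than $Cz$ vertices in $M$.
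\end{lemma}

\begin{proof}
A set $W$ has at least $Cz$ vertices in $M$ with probability at most $(|W|m/N)^{Cz}$. For $W\in\mathcal W$ this is $O(m^{-(j+4)z})$, while $|\mathcal W|=O(m^{(j+3)z})$.
\end{proof}

For a vertex set $Z$ and a map $\varphi\colon Z\to[t]$, let $\Gamma(Z,\varphi)$ be the set of vertices joined to every $u\in Z$ by an edge of color $\varphi(u)$. We write $\Gamma_c(Z)$ when $\varphi$ is constantly $c$. There are $O(N^z)$ pairs $(Z,\varphi)$ with $|Z|\le z$. So for each fixed $z$, Lemma~\ref{lem:sample} shows that with high probability
\begin{equation}\label{eq:certify}
|Z|\le z\ \text{ and }\ |\Gamma(Z,\varphi)\cap M|\ge Cz\quad\Longrightarrow\quad\Gamma(Z,\varphi)\text{ is large}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:tower}]
Let $V(F)=[k]$, so a tower of height $j$ has $a=k^j$ vertices. For $i=k,k-1,\dots,1$, define
\[
z_i=ka+\sum_{l>i}T_l,\qquad T_i=Cz_i.
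\]
Fix a set $M$ satisfying~\eqref{eq:certify} for $z=z_1,\dots,z_k$. It contains a copy of $F(T)$. If $T$ is large enough, then applying the bipartite Ramsey theorem once for each edge of $F$ gives disjoint sets $X_1,\dots,X_k\subseteq M$ with $|X_i|=T_i$, and a coloring $\chi$ of $F$, such that $X_i$ is complete to $X_l$ in color $\chi(il)$ for each edge $il$.

We replace $X_1,\dots,X_k$, in this order, by towers $A_1,\dots,A_k$ of height $j$. Throughout, the $k$ current sets remain disjoint and joined according to $\chi$. At step $i$, let $Z$ be the union of the current sets indexed by the neighbors of $i$ in $F$. Let $\varphi$ take the value $\chi(il)$ on the set indexed by $l$. The earlier sets have size $a$ and the later ones have size $T_l$, so $|Z|\le z_i$. Moreover, $X_i\subseteq\Gamma(Z,\varphi)\cap M$ and $|X_i|=Cz_i$.

By~\eqref{eq:certify}, the set $\Gamma(Z,\varphi)$ is large. By~\eqref{eq:IH}, it contains a tower $A_i$ of height $j$ disjoint from all the current sets, and we replace $X_i$ by $A_i$. After step $k$, the union $A_1\cup\dots\cup A_k$ is a tower of height $j+1$.
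\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:degree}]
Suppose that $G$ has no $K_2$-tower of height $j+1$. Put $a=2^j$ and $y=Ca$.

If $\delta$ is large enough, there is a nonempty $J\subseteq V(F)$ with $(C+1)|J|\le|V(F)|$ such that every vertex outside $J$ has at least $ty$ neighbors in $J$. To see this, select each vertex with probability $1/(2C+2)$ and then add every vertex with fewer than $ty$ selected neighbors. For large $\delta$, each vertex is added with probability at most $1/(2C+2)$, so some outcome has the required size.

For $Z\subseteq V(G)$ with $|Z|=|J|$, let $W_Z$ be the union of all small sets of the form $\Gamma_c(Y)$, where $c\in[t]$ and $Y$ is a $y$-subset of $Z$. By Lemma~\ref{lem:sample}, we can fix $M$ such that~\eqref{eq:certify} holds for $z=a$ and
\begin{equation}\label{eq:WZ}
|W_Z\cap M|<C|J|\qquad\text{for every }Z.
\end{equation}

We claim that $\Gamma_c(Y)$ is small for every color $c$ and every $y$-subset $Y$ of $M$. Otherwise $\Gamma_c(Y)$ contains a tower $A$ of height $j$, by~\eqref{eq:IH}. Then $Y\subseteq\Gamma_c(A)$, so $\Gamma_c(A)$ is large by~\eqref{eq:certify}. It therefore contains a second tower $A'$ of height $j$, and $A\cup A'$ is a tower of height $j+1$. This contradiction proves the claim.

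Take a copy of $F$ in $M$, and let $Z$ be the image of $J$. Every other vertex of the copy is joined to $y$ vertices of $Z$ in a single color, so by the claim it lies in $W_Z$. There are at least $C|J|$ such vertices, contradicting~\eqref{eq:WZ}.
\end{proof}

It remains to bound the heights of towers. Following~\cite{LLO25}, let $g(s)$ be the least integer such that $K_s$ has an edge-coloring with no monochromatic triangle in which each vertex meets at most $g(s)$ colors. This is the inverse of the local Ramsey number of the triangle~\cite{GLST87}.

\begin{lemma}\label{lem:height}
Let $F$ be a graph with clique number $s\ge2$.
\begin{enumerate}[(i)]
\item With one color, $h(F;r)=h^*(F;r)=\lceil\log_sr\rceil-1$.
\item We have $h^*(F;\bi)\le\sum_c\lfloor\log_2(i_c-1)\rfloor$. If $s=2$, then $h(F;\bi)$ is at least this sum.
\item With $t$ colors, $h^*(K_s;3,\dots,3)\le\lfloor t/g(s)\rfloor$.
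\end{enumerate}
\end{lemma}

\begin{proof}
(i) A tower of height $j$ contains $K_{s^j}$. If it has no edges besides those required by the definition, then it contains no larger clique. So both quantities equal the largest $j$ with $s^j<r$.

(ii) For a tower $A$, let $\omega_c(A)$ be the largest size of a clique of color $c$ in $A$. We show by induction that the height of $A$ is at most $\sum_c\lfloor\log_2\omega_c(A)\rfloor$. Take an edge $uv$ of $F$, and let $c$ be the color between $A_u$ and $A_v$. Then $\omega_c(A_u)+\omega_c(A_v)\le\omega_c(A)$, so we may assume that $\omega_c(A_u)\le\omega_c(A)/2$. The sum for $A_u$ is then smaller than the sum for $A$ by at least one, as required. For the second statement, use the constant coloring with value $c$ exactly $\lfloor\log_2(i_c-1)\rfloor$ times in~\eqref{eq:depth}, for each $c$.

(iii) The coloring $\chi$ at the top of a tower has no monochromatic triangle, so some $v\in V(K_s)$ meets at least $g(s)$ colors. None of these colors occurs inside $A_v$, since that would create a monochromatic triangle. By induction, a tower of height $j$ uses at least $jg(s)$ colors.
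\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume that $\eps\le1$. Put $j=h^*(F;\bi)+1$ and $m=\lfloor n^{1/(j+\eps)}\rfloor\ge n^{1/j-\eps}$, and take $T$ from Proposition~\ref{pro:tower}. A graph with an $\bi$-free coloring has no $F$-tower of height $j$. So if it has $n$ vertices, some $m$ of them span no $F(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $K_r$, combine Theorems~\ref{thm:upper} and~\ref{thm:lower} with Lemma~\ref{lem:height}(i). Now let $H$ have $b$ vertices, with clique number and chromatic number $r$. Every $K_r$-free graph is $H$-free, which gives the upper bound. An $F(b)$-tower of height $d$ contains $K_{s^d}(b)$, and hence $H$, because $s^d\ge r$. The lower bound follows from Proposition~\ref{pro:tower} applied to $F(b)$, with $m=\lfloor n^{1/(d+\eps)}\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For (i), the upper bound follows from Theorem~\ref{thm:upper} and Lemma~\ref{lem:height}(ii). By the same lemma, an $\bi$-free coloring has no $K_2$-tower of height $d$. So Proposition~\ref{pro:degree}, with $m=\lfloor n^{1/(d+\eps)}\rfloor$, gives the lower bound.

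For (ii), we have $h(K_s(T);3,\dots,3)\ge\lfloor t/\ell\rfloor$, which gives the upper bound. By Theorem~\ref{thm:lower} and Lemma~\ref{lem:height}(iii), it remains to check that $g(s)\ge\ell$ for $s\le50$. Let $n_j$ be the largest $s$ with $g(s)\le j$. In a coloring witnessing $g(s)\le j$, the neighbors of a vertex in one color meet at most $j-1$ colors among themselves. Hence $n_0=1$ and $n_j\le jn_{j-1}+1$, so $n_1\le2$, $n_2\le5$ and $n_3\le16$. On the other hand, $r_1(3)=3$, $r_2(3)=6$, $r_3(3)=17$~\cite{GG55} and $r_4(3)\ge51$~\cite{Chu73}. Thus $g(s)=\ell$ for all $2\le s\le50$.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

Our exponents are exact in the limit of large blow-ups or, for triangle-free $F$, of large minimum degree. They do not settle the classical case $F=K_s$, $r\ge s+2$, where the bounds of~\cite{JS25,BJS26} are stronger. In particular, the exponent of $f_{K_3;K_5}$ is still only known to lie between $5/12$ and $3/7$. For $K_s(T)$, Theorem~\ref{thm:one} shows that the reciprocal of the exponent is logarithmic in $r$ when $T$ is large, whereas it is linear in $r$ when $T=1$~\cite{BJS26}. It would be interesting to describe the transition between these two behaviors.

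For general $F$ and $\bi$, Theorems~\ref{thm:upper} and~\ref{thm:lower} place the limiting exponent between $1/(h^*+1)$ and $1/(h+1)$. The two parameters differ only in that $h$ uses a single coloring of $F$ on each level of a tower, while $h^*$ lets different branches use different colorings. We have not determined the limit when they are unequal. The restriction $s\le50$ in Corollary~\ref{cor:sharp}(ii) has the same source: the proof works for every $s$ with $g(s)=\ell$, that is, whenever local colorings of $K_s$ do no better than ordinary ones.

\end{document}
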